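\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{questions}{Questions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ba}{{\boldsymbol\alpha}}

\begin{document}
\title{A P\'olya theorem for horocycle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integrating a smooth $\R^d$-valued function of mean zero along the horocycles of a closed hyperbolic surface produces a deterministic walk. Flaminio and Forni determined how fast such walks spread, and Bufetov and Forni described their scaling limits. Here we ask whether they return. Away from the eigenvalue $1/4$, we show that the walk is transient when the sum of its growth exponents exceeds one, and that this threshold is sharp. We also prove recurrence in the critical planar case for finite sums of eigenfunctions. For Laplace eigenfunctions with eigenvalues above $1/4$ this gives exactly P\'olya's dichotomy, whereas a single small eigenvalue makes the planar walk transient. We end with some questions on the remaining boundary cases.
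\end{abstract}
\maketitle

\section{Introduction and statement of results}

By a classical theorem of P\'olya \cite{Polya}, the simple random walk on $\Z^d$ is recurrent if and only if $d\le2$. For walks with merely stationary steps, Atkinson \cite{Atkinson} showed that ergodicity and mean zero still imply recurrence when $d=1$. Higher dimensions are more delicate. Conze \cite{Conze} and Schmidt \cite{Schmidt2} proved planar recurrence in the presence of a central limit theorem, but Dekking \cite{Dekking} found a transient planar walk which spreads only at the diffusive rate. Over systems of zero entropy, Chevallier and Conze \cite{CC} obtained both behaviors for toral rotations, and Avila and Hubert \cite{AH} proved that the wind-tree model is recurrent although it is superdiffusive. Thus the rate of spreading does not decide the matter in general.

In this paper we study the problem for the horocycle flow. Let $X=\Gamma\backslash\HH$ be a closed hyperbolic surface, let $M:=\Gamma\backslash\operatorname{PSL}_2(\R)$ carry its invariant probability measure $m$, and put $u_t:=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. For a smooth function $F\colon M\to\R^d$ of mean zero, set
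\[S_tF(x):=\int_0^tF(xu_w)\,dw.\]
We call $F$ \emph{recurrent} if $\liminf_{t\to\infty}|S_tF(x)|=0$ for almost every $x$, and \emph{transient} if $|S_tF(x)|\to\infty$ for almost every $x$. Exactly one of these holds (see Section 2.1).

The size of these integrals is well understood. For real-valued $f$, let
\[\alpha(f):=\limsup_{T\to\infty}\frac{\log(1+\|S_Tf\|_\infty)}{\log T}.\]
Flaminio and Forni \cite{FF} computed this exponent in terms of the spectrum of the Casimir operator, whose positive eigenvalues are those of the Laplacian on $X$. Bufetov and Forni \cite{BF} constructed the scaling limits, and Ravotti \cite{Ravotti} gave a second approach to their results. When $\alpha(f)>0$ the limit laws have compact support, so the criterion based on the central limit theorem is not available. Recurrence is known for the windings of horocycles in abelian covers \cite{BL}, which grow only logarithmically. For integrals of power growth we know of no earlier transience result, and of no recurrence result at the diffusive rate in the plane.

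For $F=(f_1,\dots,f_d)$, let $\alpha(F)$ be the minimum of $\alpha(f_1)+\dots+\alpha(f_d)$ over all linear coordinate systems on $\R^d$. We first locate the threshold between the two behaviors.

\begin{theorem}\label{main}
Let $F\colon M\to\R^d$ be smooth, of mean zero, and without component in the Casimir eigenspace of eigenvalue $\frac14$. Then $F$ is transient if $\alpha(F)>1$, and recurrent if $\alpha(F)<1$.
\end{theorem}

A planar walk in the principal series typically has $\alpha(F)=1$. It requires a different argument.

\begin{theorem}\label{critical}
Let $F\colon M\to\R^2$ be a finite sum of smooth Casimir eigenfunctions with eigenvalues greater than $\frac14$. Then $F$ is recurrent.
\end{theorem}

\noindent{\it Two remarks.}

\noindent 1) The second assertion of Theorem \ref{main} is a standard volume count, included to show that the first is sharp. The condition at $\frac14$ is void unless $\frac14$ is a Laplace eigenvalue of $X$.

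\smallskip
\noindent 2) The proof of Theorem \ref{critical} also gives recurrence for a dense $G_\delta$ set of all smooth $F\colon M\to\R^2$ with spectrum in $(\frac14,\infty)$. We do not prove it for every such $F$.
\smallskip

For eigenfunctions on the surface itself, the two theorems combine into a complete answer.

\begin{corollary}\label{polya}
Let $f_1,\dots,f_d\colon X\to\R$ be linearly independent finite sums of non-constant Laplace eigenfunctions with eigenvalues different from $\frac14$. Then $(f_1,\dots,f_d)$ is recurrent if and only if either $d=1$, or $d=2$ and all eigenvalues which occur are greater than $\frac14$.
\end{corollary}

Both theorems rest on one observation. A small displacement of $x$ along the opposite horocycle moves distant pieces of the path relative to each other, while it hardly changes their shapes. A related shearing underlies Marcus's proof of mixing \cite{Marcus}. Above the threshold, this motion makes intersections rare. In the critical case, it prevents the limiting curves from tiling the plane.

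In Section 2 we construct the limiting curves and state two propositions about them. Section 3 proves the first of these, together with Theorem \ref{main}. Section 4 proves the second, together with Theorem \ref{critical} and Corollary \ref{polya}. Open questions are collected in Section 5.

\section{Preliminaries}

\subsection{Recurrence of cocycles}
We write $|A|$ for the Lebesgue measure of a set $A$, and put
\[a_L:=\begin{pmatrix}L^{1/2}&0\\0&L^{-1/2}\end{pmatrix},\qquad v_r:=\begin{pmatrix}1&0\\r&1\end{pmatrix},\qquad t_r:=\frac t{1-rt}.\]
Then $a_Lu_t=u_{Lt}a_L$ and $v_ra_L=a_Lv_{Lr}$, and for $rt<1$,
\begin{equation}\label{bruhat}v_ru_{t_r}=u_t\,a_{(1-rt)^2}\,v_{r(1-rt)}.\end{equation}
The three flows are mixing on $M$, and every half-orbit of $u_t$ or $v_r$ is dense \cite{Hedlund}.

Consider the flow $\Phi_t(x,z):=(xu_t,z+S_tF(x))$ on $M\times\R^d$. Since $u_1$ is ergodic, either $\Phi_1$ is conservative and $\liminf_n|S_nF|=0$ almost everywhere, or $|S_nF|\to\infty$ almost everywhere \cite{Schmidt1}. As $F$ is bounded, this is the dichotomy of the introduction. We use two standard consequences.

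\begin{lemma}\label{criteria}
{\rm(1)} If $F$ is recurrent and $m(E)>0$, then
\[\int_0^\infty m\{x\in E: xu_t\in E,\ |S_tF(x)|\le2\}\,dt=\infty.\]
{\rm(2)} If $F$ is transient, then the volume of the $1$-neighborhood of $\{S_tF(x):0\le t\le T\}$ has mean $\gg T$.
\end{lemma}

\begin{proof}
(1) Let $A$ be the product of $E$ and the unit ball. For small $t$, the set $A\cap\Phi_t^{-1}A$ has positive measure, and $\Phi_{t+n}$ maps almost every point of it into $A$ for infinitely many $n$. Sum over $n$ and integrate over $t$.

(2) There are $N$ and a set $E$ of positive measure on which $|S_tF|>2$ for all $t\ge N$. The points $S_{jN}F(x)$ with $xu_{jN}\in E$ are then centers of disjoint unit balls.
\end{proof}

\subsection{Homogeneous cocycles}
Let $\mathsf A,\mathsf U,\mathsf V$ generate $a_{e^t},u_t,v_t$. The Casimir operator is $-(\mathsf A^2-\mathsf A+\mathsf{UV})$, and we write $f_\lambda$ for the component of $f$ of eigenvalue $\lambda$. Let $\mathcal S$ be the set of $s\ne\frac12$ for which $s(1-s)$ is a positive eigenvalue. Apart from finitely many points of $(0,1)$, it lies on the line $\re s=\frac12$. We need one result from \cite{FF} (see also Section 1.5 of \cite{BF}): if $f$ is smooth, has mean zero, and has $f_\lambda=0$ for all $\lambda>0$, then $S_tf\ll\log(2+|t|)$ uniformly on $M$.

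The cocycles in the next lemma are those of Bufetov and Forni. We construct them by the method of Ratner \cite{Ratner} and Ravotti \cite{Ravotti}, since we need the transformation law \eqref{law}. Stieltjes integrals are understood by partial integration.

\begin{lemma}\label{cocycles}
Let $f\colon M\to\R$ be smooth, with mean zero and $f_{1/4}=0$. There are continuous functions $\beta_s\colon M\times\R\to\C$ for $s\in\mathcal S$, linear in $f$, such that $\beta_{\bar s}=\overline{\beta_s}$ and
\begin{gather}
\beta_s(x,t+t')=\beta_s(x,t)+\beta_s(xu_t,t'),\qquad\beta_s(x,Lt)=L^s\beta_s(xa_L,t),\label{scale}\\
\beta_s(xv_r,t_r)=\int_0^t(1-rw)^{-2s}\,d\beta_s(x,w)\qquad(rt<1),\label{law}\\
|\beta_s(x,t)|\le c_s|t|^{\re s},\qquad\text{where }\sum_sc_s|s|^k<\infty\text{ for all }k.\label{size}
\end{gather}
Moreover $S_tf(x)=\sum_s\beta_s(x,t)+O(\log(2+|t|))$. The error is bounded if $f_\lambda=0$ for $\lambda\le0$.
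\end{lemma}

\begin{proof}
For $\lambda=s(1-s)$, put
\[\phi_s:=\frac{(\mathsf A-s)f_\lambda}{1-2s},\qquad\psi_s:=\frac{\mathsf Vf_\lambda}{1-2s}.\]
Then $f_\lambda=\phi_s+\phi_{1-s}$ and $(1-s-\mathsf A)\phi_s=\mathsf U\psi_s$. Hence $G_K(x):=K^{1-s}\phi_s(xa_K^{-1})$ satisfies
\begin{equation}\label{ode}\partial_KG_K(xu_w)=K^{-s-1}\partial_w\bigl(\psi_s(xu_wa_K^{-1})\bigr).\end{equation}
As $K\to\infty$, the integral $\int_0^tG_K(xu_w)dw$ therefore converges uniformly to
\[\beta_s(x,t):=S_t\phi_s(x)+\Psi_s(xu_t)-\Psi_s(x),\]
where $\Psi_s(x):=\int_1^\infty K^{-s-1}\psi_s(xa_K^{-1})\,dK$. The identities \eqref{scale} follow from the description as a limit. They give \eqref{size} with $c_s\ll\|\phi_s\|_\infty+\|\psi_s\|_\infty$, because $\|f_\lambda\|_{C^1}$ decays faster than any power of $\lambda$ and Weyl's law holds. The last two assertions follow by summation and the bound quoted above.

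To prove \eqref{law}, write $q=q(w):=(1-rw)^2$. By \eqref{bruhat} and the relation $v_ra_K^{-1}=a_K^{-1}v_{r/K}$,
\[\int_0^{t_r}G_K(xv_ru_w)\,dw=\int_0^tq^{-s}G_{K/q}(xu_w)\,dw+O(K^{-\re s}).\]
By \eqref{ode}, the difference $G_{K/q}(xu_w)-G_K(xu_w)$ is, up to $O(K^{-\re s})$, the $w$-derivative of a function of size $O(K^{-\re s})$. After a partial integration we may thus replace $G_{K/q}$ by $G_K$. Now let $K\to\infty$.
\end{proof}

\subsection{Renormalization}
Consider all pairs $(\sigma,s)$ with $\sigma\in\re\mathcal S$, $s\in\mathcal S$ and $\re s\le\sigma$, and let $\theta(L):=(L^{s-\sigma})_{\sigma,s}$. Let $\Theta$ be the closure of $\{\theta(L):L\ge1\}$ in the product of unit discs. The limit points as $L\to\infty$ form a compact connected group $\T\subset\Theta$, on which the coordinates with $\re s<\sigma$ vanish.

Put $Y:=M\times\Theta$ and $Y_0:=M\times\T$. For $y=(x,\theta)$, we let $u_t$ and $v_r$ act on $x$ alone, and we set $ya_L:=(xa_L,\theta\,\theta(L))$. This is defined on $Y$ for $L\ge1$, and on $Y_0$ for all $L>0$. The product $\mu$ of $m$ and the Haar measure of $\T$ is ergodic for the flow $a_L$, because that flow is mixing on $M$.

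\begin{defn}
A \emph{cocycle of degree $\sigma$} is a function
\[b(y,t)=\sum_{\re s\le\sigma}\theta_{\sigma,s}\beta_s(x,t)\]
on $Y\times\R$, where the $\beta_s$ are continuous and satisfy $\beta_{\bar s}=\overline{\beta_s}$ and \eqref{scale}--\eqref{size}. A vector $B=(b_1,\dots,b_d)$ of cocycles of degrees $\alpha_1\ge\dots\ge\alpha_d$ is \emph{non-degenerate} if no nontrivial linear combination of coordinates of equal degree vanishes on $Y_0\times\R$.
\end{defn}

With $L^\ba:=\operatorname{diag}(L^{\alpha_1},\dots,L^{\alpha_d})$, we have
\begin{equation}\label{Bscale}B(y,Lt)=L^\ba B(ya_L,t).\end{equation}
Distinct $s$ with $\re s=\sigma$ give distinct characters of $\T$. So $b$ vanishes on $Y_0\times\R$ exactly when $\beta_s=0$ for all these $s$. It follows that in Lemma \ref{cocycles}, $\alpha(f)$ is the largest $\re s$ with $\beta_s\ne0$, and is $0$ if there is none.

We put
\[B_r(y,t):=B(yv_r,t_r),\qquad B'(y,t):=\partial_rB_r(y,t)\big|_{r=0},\]
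so that $\partial_rB_r(y,t)=B'(yv_r,t_r)$. Let $b^\sharp$ arise from $b$ on replacing each $\beta_s$ by $2s\beta_s$. It is non-degenerate if $b$ is. By \eqref{law} and \eqref{size}, for $T\ge1$, $|t|\le T$, $|r|\le\frac1{2T}$ and $k\ge0$,
\begin{equation}\label{deriv}b'(y,t)=\int_0^tw\,db^\sharp(y,w),\qquad\partial_r^kb_r(y,t)\ll_kT^{k+\sigma}.\end{equation}

\begin{lemma}\label{porous}
Let $b$ be a non-degenerate cocycle of degree $\sigma$. There is $\eta_0>0$ such that, uniformly for $y\in Y$, $p\in\R$ and $1\le\ell'\le\ell$,
\[\bigl|\{0\le t\le\ell:|b(y,t)-p|\le\ell'^{\,\sigma}\}\bigr|\ll\ell\,(\ell'/\ell)^{\eta_0}.\]
\end{lemma}

\begin{proof}
Suppose that $b(y,\cdot)$ vanishes on $[0,1]$ for some $y\in Y_0$. If $(x',\theta')$ is a limit point of $ya_h$ as $h\to0$, then $b((x',\theta'),\cdot)$ vanishes on $[0,\infty)$. By density of half-orbits, $b$ vanishes on $M\times\{\theta'\}\times\R$. By \eqref{Bscale} it then vanishes on $Y_0\times\R$, a contradiction.

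So the oscillation of $b(y,\cdot)$ on $[0,1]$ is bounded below for $y$ in a neighborhood of $Y_0$, and this neighborhood contains $Ya_L$ for large $L$. By \eqref{Bscale} and uniform continuity, there are $c,C>0$ such that every interval of length $L\ge C\ell'$ has a subinterval of length $cL$ on which $|b(y,t)-p|>\ell'^{\,\sigma}$. Iterating from length $\ell$ down to $C\ell'$ proves the claim.
\end{proof}

\begin{defn}
A family of sets $E_T\subset Y$ is \emph{typical} if, for every $\varphi\in C(Y)$,
\[\lim_{T\to\infty}\ \sup_{y\in E_T}\left|\frac1{\log T}\int_1^T\varphi(ya_L)\frac{dL}L-\int\varphi\,d\mu\right|=0.\]
\end{defn}

There are compact sets $E\subset M$, of measure arbitrarily close to $1$, for which the constant family $E\times\Theta$ is typical. Indeed, it suffices to test countably many products of a continuous function of $x$ and a monomial in $\theta,\bar\theta$. Along an orbit, such a monomial is a bounded multiple of $L^z$ with $\re z\le0$, so the theorems of Birkhoff and Egorov apply. Since $u_ta_L=a_Lu_{t/L}$, the constant family $Eu_{[0,1]}\times\Theta$ is then typical as well.

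\subsection{Two propositions}
For a typical family of Borel sets, and with $y=(x,\theta)$, put
\[I_B(T):=\sup_{\theta\in\Theta,\ p\in\R^d}\ \int_T^{2T}m\{x:\ y,\,yu_t\in E_T,\ |B(y,t)-p|\le1\}\,dt.\]
Our theorems will be deduced from the following statements, which are proved in Sections 3 and 4 respectively.

\begin{proposition}\label{smallball}
If $B$ is non-degenerate and $\alpha_1+\dots+\alpha_d>1$, then $I_B(T)\ll T^{-\eta}$ for some $\eta>0$.
\end{proposition}

\begin{proposition}\label{area}
Let $B=(b_1,b_2)$ be non-degenerate of degrees $(\frac12,\frac12)$, with only finitely many nonzero $\beta_s$. Then the curve $B(y,[0,1])$ has area zero for $\mu$-almost every $y$.
\end{proposition}

\section{Proof of Theorem \ref{main}}

We bound the size of the level sets of $B$ by an argument which improves its own exponent. The bound is formulated at a single scale.

\begin{defn}
Let $\omega\ge0$. We say that $B$ has \emph{property $P(\omega)$} if, for every $\eps>0$ and all large $R$, there is a compact $O\subset Y$ with $\mu(O)>1-\eps$ such that the following holds. Whenever $y\in Y$ and $Z\subset[0,R]$ is $1$-separated, with $yu_t\in O$ for all $t\in Z$ and $\operatorname{diam}B(y,Z)\le1$, we have $\#Z\le R^{\omega+\eps}$.
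\end{defn}

Every $B$, including the empty vector, has property $P(1)$, and there is a least $\omega\ge0$ for which $P(\omega)$ holds. The passage to many scales is a counting form of the local entropy averages of Hochman and Shmerkin \cite{HS}.

\begin{lemma}\label{cover}
Let $\Pi$ be a compact set of linear maps such that the vectors $\pi B$, for $\pi\in\Pi$, have common degrees $\ba$ and property $P(\omega)$. Let $(E_T)$ be typical, let $0\le\kappa<\kappa'\le1$, and let $C,\eps>0$. Then, uniformly in $\pi,y,p$ and in intervals $J$ of length at most $CT^{\kappa'}$, the set
\[Z:=\{t\in J:yu_t\in E_T,\ |T^{-\kappa\ba}(\pi B(y,t)-p)|\le C\}\]
is covered by $O(T^{(\kappa'-\kappa)\omega+\eps})$ intervals of length $T^\kappa$.
\end{lemma}

\begin{proof}
For a given $\pi$, choose $R$ and $O$ as in the definition, with $R^\eps\ge4$ and with $a_R$ ergodic for $\mu$. The last condition excludes only countably many $R$. By compactness, the bound in the definition persists when $O$ is replaced by an open neighborhood and $\pi$ by a nearby map. After covering $\Pi$ by finitely many pieces, we may therefore assume that one $R$ and one open set $O$ serve for all $\pi$.

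Choose integers $k_0,k_1\ge0$ with $R^{k_0}\asymp T^\kappa$ and $R^{k_1}\asymp T^{\kappa'}$, such that $R^{-k\ba}\pi B(y,Z)$ has diameter at most $1$ for $k\ge k_0$. Put $n:=k_1-k_0$ and
\[K(t):=\{k_0\le k<k_1:yu_ta_{R^k}\in O\}.\]
We claim that $\#K(t)\ge(1-\eps)n$ for all $t\in Z$ once $T$ is large. To see this, let $y_T\in E_T$, and let $\nu$ be a weak limit of the averages of the point masses at $y_Ta_{R^k}$, $k_0\le k<k_1$. Then $\nu$ is $a_R$-invariant. Its logarithmic average over $a_L$, $1\le L\le R$, is flow-invariant and at most $\mu/(\kappa'-\kappa)$, and so equals $\mu$. As $\mu$ is extremal among $a_R$-invariant probability measures, we get $\nu=\mu$. The claim follows because $O$ is open.

Fix a value $K$, and let $N_k$ be the least number of intervals of length $R^k$ which cover $\{t\in Z:K(t)=K\}$. We have $N_{k_1}\ll1$ and $N_k\le2RN_{k+1}$. For $k\in K$, the scaling \eqref{Bscale} and the choice of $O$ give $N_k\le2R^{\omega+\eps}N_{k+1}$. Summing over the at most $2^n$ values of $K$, we cover $Z$ by
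\[\ll4^nR^{(\omega+2\eps)n}\le R^{(\omega+3\eps)n}\]
intervals of length $R^{k_0}$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

Now let $B$ be non-degenerate with $d\ge1$, and put $\sigma:=\alpha_1$. Let $\Pi$ consist of the maps $\R^d\to\R^{d-1}$ which apply an orthogonal transformation to the coordinates of degree $\sigma$ and then delete the first coordinate. Each $\pi B$ is non-degenerate of degrees $\alpha_2,\dots,\alpha_d$.

\begin{lemma}\label{gain}
There are $\gamma,\eta_1>0$, depending only on $B$, with the following property. If $B$ satisfies $P(\omega)$ and all $\pi B$ satisfy $P(\omega')$, then for every typical family and every $\eps>0$,
\[I_B(T)\ll T^{\omega_1+\eps},\qquad\omega_1:=\omega-\min\{\eta_1,\ \gamma(\omega+\sigma-\omega')\}.\]
Furthermore, $B$ then satisfies $P(\max\{0,\omega_1\})$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $4\gamma\le\sigma$, and with $2\gamma\le\sigma-\alpha_i$ whenever $\alpha_i<\sigma$. Let $V(y,t)\in\R^d$ be $B'(y,t)$ with its coordinates of degree less than $\sigma$ replaced by $0$. Fix $\theta$ and $p$. We split the pairs $(x,t)$ counted by $I_B(T)$ according to the size of $V$.

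\smallskip
\emph{Pairs with $|V|<T^{1+\sigma-\gamma}$.} Replace $x$ by $xu_h$ and average over $0\le h\le T$. It then suffices to bound, for each $y$, $T^{-1}$ times the area of the set of $(h,t)$ with $0\le h\le T$, $T\le t-h\le2T$, $yu_h\in E_T$, and
\[|B(y,t)-B(y,h)-p|\le1,\qquad|b_1'(yu_h,t-h)|<T^{1+\sigma-\gamma}.\]
Cut the ranges of $h$ and $t$ into blocks $I$ and $J$ of length $\ell:=T^{1-\gamma}$. On $J$, the function $\ell^{-\ba}B(y,t)$ varies by $O(1)$. By Lemma \ref{cover}, each $J$ is therefore paired with $O((T/\ell)^\omega T^\eps)$ blocks $I$.

Let $(h_0,t_0)\in I\times J$ belong to our set. By \eqref{deriv}, on $I\times J$ we have
\[b_1'(yu_h,t-h)=(t_0-h_0)\,b_1^\sharp(y,t)-\int_{h_0}^{t_0}b_1^\sharp(y,w)\,dw+O(\ell T^\sigma).\]
Thus $b_1^\sharp(y,t)$ is confined to a fixed interval of length $O(T^{\sigma-\gamma})$. Apply Lemma \ref{porous} with $\ell'\asymp T^{1-\gamma/\sigma}$. It shows that the admissible $t\in J$ have measure $O(\ell T^{-\eta_1})$, where $\eta_1:=\eta_0\gamma(\frac1\sigma-1)>0$. For each of them, the admissible $h\in I$ have measure $O(\ell^\omega T^\eps)$ by Lemma \ref{cover}. There are $O(T/\ell)$ blocks $J$, so the total contribution is $O(T^{\omega-\eta_1+2\eps})$.

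\smallskip
\emph{Pairs with $W\le|V|<2W$, where $W\ge T^{1+\sigma-\gamma}$.} Call this set $\mathcal A$. By \eqref{deriv}, only $O(\log T)$ dyadic values of $W$ occur. This time put
\[\ell:=T^\gamma,\qquad\Delta:=\ell^\sigma/W\le T^{-1-\sigma+2\gamma}.\]
For $|r|\le\Delta$ and $0\le h\le\ell$, the map $(x,t)\mapsto(xv_r,(t+h)_r)$ has Jacobian $1+o(1)$ on $M\times[T/2,3T]$, and its image contains $\mathcal A$. So the measure of $\mathcal A$ is
\begin{equation}\label{transport}\ll\int_M\int_{T/2}^{3T}\frac{|\{(r,h):(xv_r,(t+h)_r)\in\mathcal A\}|}{\Delta\ell}\,dt\,dm(x).\end{equation}

Suppose that $(xv_r,(t+h)_r)\in\mathcal A$. Since $\Delta T\to0$, identity \eqref{bruhat} shows that the $a_L$-orbits of $yu_{t+h}$ and $yv_ru_{(t+h)_r}$ stay within $o(1)$ of each other for $1\le L\le T$. Hence $yu_{t+h}\in E_T^+$ for a typical family $(E_T^+)$ which depends only on $(E_T)$ and $B$. Next, \eqref{deriv} gives $V(y,t+h)-V(y,t)\ll T\ell^\sigma$ and
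\[V(yv_r,(t+h)_r)-V(y,t)\ll T\ell^\sigma+\Delta T^{2+\sigma}=o(W).\]
Thus $|V(y,t)|\asymp W$. By our choice of $\gamma$, the quantities $\Delta^2T^{2+\sigma}$ and $\Delta T\ell^\sigma$ are at most $1$, and so is $\Delta T^{1+\alpha_i}$ for $\alpha_i<\sigma$. Taylor expansion in $r$ therefore yields
\begin{equation}\label{line}B(y,t+h)+rV(y,t)=p+O(1).\end{equation}

We draw three conclusions from \eqref{line}. First, $\ell^{-\ba}(B(y,t+h)-p)=O(1)$. For given $x$, Lemma \ref{cover} then confines $t$ to a set of measure $O(\ell(T/\ell)^\omega T^\eps)$. Second, for given $(x,t)$, choose $\pi\in\Pi$ with $\pi V(y,t)=0$. Then $\pi B(y,t+h)=\pi p+O(1)$, and Lemma \ref{cover} confines $h$ to a set of measure $O(\ell^{\omega'}T^\eps)$. Third, for given $(x,t,h)$, the variable $r$ lies in an interval of length $O(1/W)=O(\Delta\ell^{-\sigma})$. Altogether \eqref{transport} is
\[\ll(T/\ell)^\omega\ell^{\omega'-\sigma}T^{2\eps}=T^{\omega-\gamma(\omega+\sigma-\omega')+2\eps}.\]
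This proves the bound for $I_B(T)$.

\smallskip
For the last assertion, put $\omega_2:=\max\{0,\omega_1\}$. Take $E\subset M$ as in Section 2.3 with $m(E)>1-\eps/2$, and let $C:=1+\sup_{y,\,|t|\le1}|B(y,t)|$. Define
\[\Lambda(y):=|\{0\le t\le R+1:xu_t\in Eu_{[0,1]},\ |B(y,t)|\le C\}|.\]
Summing the bound for $I_B$ dyadically, we get $\int_{E\times\Theta}\Lambda\,d\mu\ll R^{\omega_2+\eps/2}$. For large $R$ there is thus a compact $O\subset E\times\Theta$ with $\mu(O)>1-\eps$ on which $\Lambda\le R^{\omega_2+\eps}$. Let $y$ and $Z$ be as in the definition of $P$. The intervals $[t,t+1]$ with $t\in Z$ do not overlap, so $\#Z\le\Lambda(yu_{\min Z})\le R^{\omega_2+\eps}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smallball}]
Write $\Sigma:=\alpha_1+\dots+\alpha_d$. We show by induction on $d$ that every non-degenerate $B$ satisfies $P(\max\{0,1-\Sigma\})$. This is trivial for $d=0$. For $d\ge1$, we may take $\omega'=\max\{0,1-\Sigma+\sigma\}$ in Lemma \ref{gain}. Let $\omega$ be minimal such that $B$ satisfies $P(\omega)$. If $\omega>\max\{0,1-\Sigma\}$, then $\omega+\sigma-\omega'>0$, and Lemma \ref{gain} contradicts minimality. This completes the induction.

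If $\Sigma>1$, then $\omega=0$ and $\omega'<\sigma$. One more application of Lemma \ref{gain} gives the result, since now $\omega_1<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose coordinates which attain the minimum defining $\alpha(F)$. If $\alpha(F)<1$, the path up to time $T$ and its $1$-neighborhood lie in a box of volume $o(T)$. So $F$ is recurrent by Lemma \ref{criteria} (2).

Suppose that $\alpha(F)>1$. We may discard the coordinates with $\alpha(f_i)=0$. Lemma \ref{cocycles} attaches to the others a vector $B$ of degrees $\alpha(f_i)$, with
\[S_tF(x)=B((x,\theta(1)),t)+O(\log(2+t)).\]
This vector is non-degenerate, since otherwise a change of coordinates would lower $\sum_i\alpha(f_i)$. Take $E$ of positive measure as in Section 2.3. Covering a ball of radius $O(\log T)$ by unit balls, we deduce from Proposition \ref{smallball} that\[\int_T^{2T}m\{x\in E:xu_t\in E,\ |S_tF(x)|\le2\}\,dt\ll T^{-\eta}(\log T)^d.\]
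This is summable over dyadic $T$, so $F$ is transient by Lemma \ref{criteria} (1).
\end{proof}

\section{Proof of Theorem \ref{critical} and Corollary \ref{polya}}

In this section $B$ is as in Proposition \ref{area}, and all points $y$ lie in $Y_0$. Thus $|B(y,t)|\le H|t|^{1/2}$ for some $H$, and \eqref{Bscale} holds for all $L>0$. By \eqref{law}, $B_r(y,t)$ is analytic in $r$ for $rt<1$, and its $r$-derivatives are locally $\frac12$-H\"older in $t$. We write $D_\rho$ for the open disc of radius $\rho$ about $0$.

We begin by showing that the deformation separates any two times. This is where the finiteness hypothesis matters.

\begin{lemma}\label{moves}
For $t\ne0$, the function $r\mapsto B_r(y,t)$ does not vanish identically.
\end{lemma}

\begin{proof}
Suppose that it does, and write $b_1=\sum_s\theta_s\beta_s$ with $\re s=\frac12$. Continuing \eqref{law} analytically in $z=1/r$, we get
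\[\sum_s\theta_sz^{2s}\int_0^t(z-w)^{-2s}d\beta_s(x,w)=0\qquad(z\in\HH).\]
By \eqref{size} and partial integration,
\[\mathcal E_s(x):=\int_\R(i-w)^{-2s}d\beta_s(x,w)\]
converges uniformly on $M$. Take $z=\frac t2+h(\xi+i)$ with $\xi$ fixed and $h\to0$. By \eqref{scale}, the integral from $0$ to $t$ equals $\pm h^{-s}(\mathcal E_s(xu_{t/2}a_hu_\xi)+o(1))$.

Choose $h_j\to0$ such that $xu_{t/2}a_{h_j}$ tends to some $x'$ and each $h_j^{1/2-s}$ converges. Setting $h=Lh_j$, we find nonzero constants $e_s$ with
\[\sum_se_sL^{-s}\mathcal E_s(x'a_Lu_\xi)=0\qquad(L>0,\ \xi\in\R).\]
By density of horocycles, $\sum_se_sL^{-s}\mathcal E_s=0$ on $M$ for every $L$. Hence all $\mathcal E_s$ vanish.

Evaluating $\mathcal E_s$ at the points $xu_\xi a_h$, integrating by parts and differentiating in $z$, we obtain $\int_\R(z-w)^{-2s-2}\beta_s(x,w)dw=0$ for all $x\in M$ and $z\in\HH$. For $\zeta\in\HH$, the integral $\int_0^\infty h^{2s-1}(\zeta+ih)^{-2s-2}dh$ is a nonzero constant times $\zeta^{-2}$. So Fubini's theorem gives
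\[\int_\R(z-w)^{-2}\beta_s(x,w)\,dw=0\qquad(z\in\HH).\]
Conjugating the identity for $\bar s$ extends this to the lower half-plane. The Poisson integral of $\beta_s(x,\cdot)$ is therefore constant. Thus $\beta_s=0$ for all $s$, contrary to non-degeneracy.
\end{proof}

Put $A(y):=|B(y,[0,1])|$. \emph{Until the end of the proof of Proposition \ref{area}, we assume for contradiction that $\int A\,d\mu>0$.} After multiplying $B$ by a constant, we have $\int A\,d\mu=1$. Let $\nu_{y,I}$ be the image of Lebesgue measure on an interval $I$ under $B(y,\cdot)$. Write $\nu_y:=\nu_{y,\R}$ and $\Omega_y:=B(y,\R)$, and let $dz$ denote area. The first step below is L\'evy's scaling argument for the area of the Brownian path \cite{Levy}.

\begin{lemma}\label{tiling}
Under this assumption, the following statements hold.
\begin{enumerate}
\item For every $y$ we have $\nu_y\le dz$. There is $n_0$ such that, for any $\rho>0$, a $\rho^2$-separated set of times mapped into a disc of radius $\rho$ has at most $n_0$ elements. In particular $B(y,\cdot)$ is proper and has finite fibers.
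\item For almost every $y$ we have $\Omega_y=\R^2$, and almost every $t$ is the only preimage of $B(y,t)$.
\item There are $Q>0$ and a nonempty open set $\mathcal O\subset Y_0$ such that, for $y\in\mathcal O$, only times in $(-Q,Q)$ are mapped into $D_1$, and $\nu_y=dz$ on $D_1$.
\item For every $y$ we have $\nu_y=1_{\Omega_y}dz$, and $\Omega_y$ contains arbitrarily large discs.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, $|B(y,I)|$ has mean $|I|$. It is subadditive in $I$ and its mean is additive. So for almost every $y$ it is additive on rational intervals. It is also monotone and at most $\pi H^2|I|$, and hence is the increment over $I$ of a Lipschitz function. By differentiation and Fubini's theorem, $A(ya_h)=h^{-1}|B(y,[0,h])|$ converges as $h\to0$ for almost every $y$. The limit is invariant, hence constant, and it has the same distribution as $A$. Therefore $A=1$ almost everywhere.

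Thus, for almost every $y$, we have $|B(y,I)|=|I|$ for all $I$, and non-overlapping intervals have essentially disjoint images. Taking fine partitions, we see that $\nu_{y,I}=1_{B(y,I)}dz$ for these $y$.

(1) The inequality holds for a dense set of $y$, and $\nu_{y,I}$ is weakly continuous in $y$ for bounded $I$. If there are $n$ times as described, then $n\rho^2\le\pi(1+H)^2\rho^2$.

(2) For almost every $y$, the points with several preimages lie in countably many null sets, which gives the second claim. By the density theorem and Fubini's theorem, $0$ is a density point of $\Omega_y$ for almost every $y$. The distribution of $|\Omega_y\cap D_\rho|/|D_\rho|$ does not depend on $\rho$, so this ratio is almost surely $1$. Finally, $\Omega_y$ is closed by (1).

(3) The set $\mathcal O:=\{y:\nu_{y,[-Q,Q]}(D_2)>4\pi-H^{-2}\}$ is open, and it is nonempty for large $Q$ by (2). Suppose that $y\in\mathcal O$ and $B(y,t)\in D_1$ with $|t|\ge Q$. Then a further interval of length $H^{-2}$ is mapped into $D_2$, contradicting (1). Hence $\nu_y=\nu_{y,[-Q,Q]}$ on $D_1$. This measure is $dz$ on $D_1$ for almost every $y\in\mathcal O$, and so for all of them by continuity.

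(4) The set $\mathcal O$ contains an open product $\mathcal O_1\times\mathcal O_2$, and every sufficiently long horocycle arc meets $\mathcal O_1$. For each $y$ there is therefore a $K$, in a fixed compact range, and a time $t\in[Q,K-Q]$ with $ya_K^{-1}u_t\in\mathcal O$. By (3) and scaling, there is $c>0$ such that every $\nu_{y,I}$ equals $dz$ on a disc of radius $c|I|^{1/2}$ centered in $B(y,I)$. Long intervals give the large discs. Short intervals show that the density of $\nu_y$ is $1$ at each of its Lebesgue points in $\Omega_y$.
\end{proof}

We next show that, for most values of $r$, the other parts of the curve pass through the origin with nonzero velocity.

\begin{lemma}\label{sard}
Let $y\in\mathcal O$. For almost every small $r$, every zero $t\ne0$ of $B(yv_r,\cdot)$ satisfies $B'(yv_r,t)\ne0$.
\end{lemma}

\begin{proof}
Put $G(t,r):=B_r(y,t)$ for $0<|t|<2Q$ and $|r|<\frac1{4Q}$. We must show that the $r$ which are multiple zeros of some $G(t,\cdot)$ form a null set. By Lemma \ref{moves}, each such zero has a finite order $k\ge2$. By a countable covering, it suffices to treat the zeros of a fixed order $k$ in a closed rectangle on which $|\partial_r^kG-w|\le|w|/2$, for some vector $w\ne0$.

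Suppose that the corresponding $r$ have positive outer measure, and fix $n>n_0$. Near a density point we find, for all small $h$, such zeros $(t^i,r^i)$, $1\le i\le n$, with $h\le|r^i-r^j|\le2nh$ for $i\ne j$. Then
\[|\partial_r^{k-1}G(t^i,r^j)|\ge|w|h/2,\qquad\partial_r^{k-1}G(t^j,r^j)=0.\]
H\"older continuity gives $|t^i-t^j|\gg h^2$. On the other hand, $G(t^i,r^1)\ll h^k=o(h)$ for every $i$. This contradicts Lemma \ref{tiling} (1) at the point $yv_{r^1}$.
\end{proof}

Since the moving pieces must go on tiling a disc, they can only slide along straight lines.

\begin{lemma}\label{half}
Suppose that $|B(y,t)|\gg|t|^{1/2}$ for small $t$, and let $y_\infty$ be a limit point of $ya_h$ as $h\to0$. Then $\nu_{y_\infty}(D_1)\ge\pi/2$.
\end{lemma}

\begin{proof}
We have $yv_ra_h=ya_hv_{hr}$, and $B_r(y,t)=B(y,t)+O(|t|^{3/2})$ as $t\to0$ by \eqref{law}. So neither the hypothesis nor the set of limit points changes if $y$ is replaced by $ya_Kv_r$. By density of $v$-orbits and Lemma \ref{sard}, we may thus assume the following. The point $y$ lies in $\mathcal O$, the zeros of $B(y,\cdot)$ are $t^0=0,t^1,\dots,t^n$, and the vectors $w_j:=B'(y,t^j)$ are nonzero for $j\ge1$. Note that $w_0=0$.

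Choose small disjoint intervals $I_j$ around the $t^j$, and let $\rho\to0$ along a sequence with $ya_{\rho^2}\to y_\infty$. Along a subsequence, the density of $\nu_{y,I_j}$ at $\rho z$ converges weak-$*$ to a function $q_j(z)$ with values in $[0,1]$. By the hypothesis and Lemma \ref{tiling} (4), $q_0=1_\Omega$ with $\Omega:=\Omega_{y_\infty}$.

Let $\varphi\in C_c(\R^2)$, $\tau\in\R$ and $r:=\rho\tau$. For small $\rho$ we have $yv_r\in\mathcal O$, and so
\[\int\varphi\,dz=\frac1{\rho^2}\int_{-2Q}^{2Q}\varphi\left(\frac{B(y,t)}\rho+\tau B'(y,t)+O(\rho)\right)\frac{dt}{(1-rt)^2}.\]
The integrand is supported on a set of measure $O(\rho^2)$ which shrinks to the points $t^j$. In the limit we obtain
\[\sum_{j=0}^nq_j(z-\tau w_j)=1\qquad\text{for almost every }z.\]
Average over $\tau$ in longer and longer intervals, pass to a weak-$*$ limit, and group parallel vectors $w_j$. This gives
\begin{equation}\label{ridge}1-1_\Omega(z)=\sum_{j=1}^kg_j(\lambda_j(z))\qquad\text{almost everywhere},\end{equation}
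where the $\lambda_j$ are pairwise independent linear forms and the $g_j\ge0$ are not almost everywhere zero. If $k=0$, we are done.

Let $k\ge1$, and let $z_0$ be an interior point of $\Omega$. Let $J_j\ne\R$ be the maximal open interval around $\lambda_j(z_0)$ on which $g_j$ vanishes almost everywhere. The convex polygon $\bigcap_j\lambda_j^{-1}(J_j)$ has an edge, which lies on a level line of $\lambda_1$, say. Near an inner point of this edge, the terms of \eqref{ridge} with $j\ne1$ vanish, while by maximality the first does not. Hence $g_1=1$ on a set of positive measure. A second term would make the sum exceed $1$ on a set of positive area, so $k=1$.

The set $\Omega$ is the support of $\nu_{y_\infty}$, and is therefore a union of level lines of $\lambda_1$. It is connected, and it contains $0$ and arbitrarily large discs. So it contains a half-plane with $0$ on its boundary.
\end{proof}

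\begin{proof}[Proof of Proposition \ref{area}]
Call $(y_1,\dots,y_n)$ \emph{compatible} if $\nu_{y_1}+\dots+\nu_{y_n}\le dz$. This condition is closed, and it is preserved by the simultaneous action of $a_L$. As $\nu_y(D_H)\ge2$ for all $y$, there is a largest possible length $N$.

We first show that $N\ge3$. Take $y$ as in Lemma \ref{tiling} (2). Cut $\R$ into short intervals, at times which are the only preimages of their images. The images of finitely many of these intervals form a closed cover of the unit square, by sets of diameter less than $1$. By Lebesgue's covering theorem \cite{HW}, some point lies in three of them. It is not the image of a cutting time, so it has three distinct preimages $t^1,t^2,t^3$. Any limit point of $(yu_{t^1}a_h,yu_{t^2}a_h,yu_{t^3}a_h)$ as $h\to0$ is compatible.

Now let $(y_1,\dots,y_N)$ be compatible. We claim that $|B(y_i,t)|\gg|t|^{1/2}$ for each $i$. If this fails for $i=1$, say, then there are $t^k\ne0$ and $h_k>0$ with
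\[|t^k|/h_k\to\infty,\qquad|B(y_1,t^k)|^2/h_k\to0.\]
Any limit point of $(y_1a_{h_k},\dots,y_Na_{h_k},y_1u_{t^k}a_{h_k})$ is then compatible, because bounded time intervals for the first and last entries come from disjoint time intervals for $y_1$. This contradicts the maximality of $N$.

Finally, take a limit point of $(y_1a_h,\dots,y_Na_h)$ as $h\to0$. It is compatible, and by Lemma \ref{half} each entry gives $D_1$ mass at least $\pi/2$. Hence $N\le2$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Let $B$ be the vector of degrees $(\frac12,\frac12)$ attached to $F$ by Lemma \ref{cocycles}. We have $\int A\,d\mu=0$. This is Proposition \ref{area} if $B$ is non-degenerate, and otherwise the curves lie in a line.

Let $e$ be the identity of $\T$. Only $s$ with $\re s=\frac12$ occur, so
\[S_{Tt}F(x)=T^{1/2}B\bigl((xa_T,e\theta(T)),t\bigr)+O(1).\]
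Suppose that $F$ is transient. By Lemma \ref{criteria} (2), there are $c,C>0$ such that the $CT^{-1/2}$-neighborhood of $B((x,e\theta(T)),[0,1])$ has mean area at least $c$. Given $\theta\in\T$, let $T\to\infty$ with $e\theta(T)\to\theta$. The curves converge uniformly, so the reverse Fatou lemma gives $\int_MA(x,\theta)\,dm(x)\ge c$. Integrating over $\theta$ yields a contradiction.
\end{proof}

This deduction applies to every smooth $F$ with spectrum in $(\frac14,\infty)$ and $\int A\,d\mu=0$. The integral is upper semicontinuous in $F$ and vanishes on the dense set of finite sums. This proves the second remark in the introduction.

\begin{proof}[Proof of Corollary \ref{polya}]
Let $f\ne0$ be a real Laplace eigenfunction with eigenvalue $s(1-s)$, where $s\in\mathcal S$ and $\sigma:=\re s\ge\frac12$. We claim that $\beta_s\ne0$. Otherwise Lemma \ref{cocycles} gives $\|S_Tf\|_\infty=o(T^\sigma)$, and partial integration shows that
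\[\int_Mf(xa_L^{-1})f(x)\,dm=\int_M\int_0^1f(xa_L^{-1}u_{Lw})f(xu_w)\,dw\,dm=o(L^{\sigma-1}).\]
However, the left-hand side is $\|f\|_2^2$ times the spherical function, which equals
\[c(s)L^{s-1}+c(1-s)L^{-s}+o(L^{\sigma-1}),\qquad c(s)=\frac{\Gamma(s-\frac12)}{\sqrt\pi\,\Gamma(s)}\ne0.\]
This proves the claim.

Consequently every nonzero linear combination of the $f_i$ has exponent in $[\frac12,1)$, and the exponent exceeds $\frac12$ exactly when an eigenvalue below $\frac14$ occurs in it. So $\alpha(F)<1$ if $d=1$. We have $\alpha(F)>1$ if $d\ge3$, and also if $d=2$ and such an eigenvalue occurs. These cases follow from Theorem \ref{main}, and the remaining one from Theorem \ref{critical}.
\end{proof}

\section{Questions and outlook}

Our results leave open several cases on the boundary $\alpha(F)=1$, as well as the finer behavior on either side of it.

\begin{questions}
\mbox{}
\begin{enumerate}
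\item Does Theorem \ref{critical} hold for every smooth $F$ with spectrum in $(\frac14,\infty)$? By our proof, it would suffice to know that for $t\ne0$ the function $r\mapsto B_r(y,t)$ has no zero of infinite order.
\item What happens for other exponents with sum $1$, such as a pair $(s,1-s)$ from the complementary series, and in the presence of the logarithms caused by the eigenvalue $\frac14$?
\item In the setting of Theorem \ref{critical} with $\alpha(F)=1$, is the flow on $M\times\R^2$ ergodic? Is the time spent in a fixed disc up to time $T$ of order $\log T$, as it is for the random walk?
\item How fast does a transient walk escape? For $d\ge3$ independent eigenfunctions with eigenvalues above $\frac14$, is $|S_TF(x)|=T^{1/2+o(1)}$ for almost every $x$?
\end{enumerate}
\end{questions}

\end{document}
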